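\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\pf}{\noindent{\bf Proof}\\}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Optimal Stability Estimates for Magnetic and Yang--Mills Schr\"odinger Equations From Neumann Measurements on an Arbitrary Open Set}
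\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We show that in dimension $n\geq3$ a Lipschitz magnetic potential, modulo gauge, and a bounded electric potential are determined with accuracy $C|\log\ve|^{-1}$ when the Dirichlet to Neumann (DN) map is measured with accuracy $\ve$ on an arbitrary nonempty open subset of the boundary. The Dirichlet data are unrestricted. The exponent $1$ cannot be increased, even for measurements on the whole boundary. This replaces the $\log\log$ estimate of Tzou, which needs more than half of the boundary and magnetic potentials with equal boundary values, by the optimal one. The same rate holds for non-abelian (Yang--Mills) potentials. The proofs rest on a weighted $L^2$ estimate for a pair of equations on a product domain.

\section{Introduction}
Let $n\geq3$ and let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary and outer unit normal $\nu$. We study the operator
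\[H_{W,q}=(D+W)^2+q,\qquad D=-i\nabla,\]
on $\C^\kappa$-valued functions. The components of $W$ and the function $q$ take values in the Hermitian $\kappa\times\kappa$ matrices. For $\kappa=1$ this is the magnetic Schr\"odinger operator with real potentials. We call $(W,q)$ \emph{admissible} if $\|W\|_{W^{1,\infty}(\Omega)}\leq M$, $\|q\|_{L^\infty(\Omega)}\leq M$ and $0$ is not a Dirichlet eigenvalue of $H_{W,q}$. The DN map is then
\[\Lambda_{W,q}f=(\partial_\nu+iW\cdot\nu)u|_{\partial\Omega},\qquad H_{W,q}u=0,\quad u|_{\partial\Omega}=f.\]
We fix a nonempty open set $\Gamma\subset\partial\Omega$, put $\Lambda'_{W,q}f=(\Lambda_{W,q}f)|_\Gamma$, and ask how close two admissible pairs must be if
\begin{equation}\label{data}
\|\Lambda'_{W_1,q_1}-\Lambda'_{W_2,q_2}\|_{H^{3/2}(\partial\Omega)\to H^{1/2}(\Gamma)}\leq\ve,\qquad 0<\ve<1/2.
\end{equation}

When $W=0$ and $\Gamma=\partial\Omega$, uniqueness is due to Sylvester--Uhlmann \cite{SU} and logarithmic stability to Alessandrini \cite{A}. Mandache \cite{M} showed that a logarithm is unavoidable. Uniqueness for certain proper subsets $\Gamma$ was proved in \cite{BU,KSU}, and the corresponding stability estimates \cite{HW,CDR} are of $\log\log$ type.

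When $W\neq0$ there is a gauge invariance \cite{Sun}. For a unitary matrix function $G$ put
\[W^G=G^{-1}WG-iG^{-1}\nabla G,\qquad q^G=G^{-1}qG.\]
Then $H_{W^G,q^G}=G^{-1}H_{W,q}G$, and the DN map is unchanged if $G=I$ on $\partial\Omega$. Uniqueness of $dW$ and $q$ from partial data was proved for $\kappa=1$ in \cite{DKSU}, and Eskin \cite{E} treated $\kappa>1$ with full data. For $\kappa=1$, Tzou \cite{T} proved a $\log\log$ estimate when $\Gamma$ is slightly more than half of the boundary and $W_1=W_2$ on $\partial\Omega$. He obtained a small power of one logarithm for full data (see also \cite{CP}) and asked whether one logarithm suffices for partial data. For the sets $\Gamma$ of \cite{DKSU}, the estimates of \cite{PRT} have two logarithms for $dW$ and three for $q$. A small power of one logarithm is obtained in \cite{P} when the inaccessible boundary is flat. Very recently, uniqueness from data on an arbitrary boundary patch was established for smooth coefficients in \cite{O1,O2,CFKU,FK}. These are uniqueness theorems and do not give a modulus of continuity.

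In this paper we determine the exact modulus for the data (\ref{data}), for every $\Gamma$. We write $I_\Omega$ for the indicator function of $\Omega$.

\begin{theorem}\label{scalar}
Let $\kappa=1$. There is $C=C(\Omega,\Gamma,M)$ such that any two admissible pairs satisfying (\ref{data}) obey
\begin{equation}\label{est1}
\|d(I_\Omega(W_1-W_2))\|_{H^{-1}(\R^n)}+\|I_\Omega(q_1-q_2)\|_{H^{-1}(\R^n)}\leq C|\log\ve|^{-1}.
\end{equation}
\end{theorem}
The first term dominates $\|dW_1-dW_2\|_{H^{-1}(\Omega)}$. If $W_1=W_2$ on $\partial\Omega$, it is the quantity $\|I_\Omega d(W_1-W_2)\|_{H^{-1}(\R^n)}$ of \cite{T}.

\begin{theorem}\label{matrix}
Let $\kappa\geq1$. There is $C=C(\Omega,\Gamma,M,\kappa)$ such that for any two admissible pairs satisfying (\ref{data}) one can find a unitary $G$ with $\|G\|_{W^{1,\infty}(\Omega)}\leq C$ and
\begin{equation}\label{est2}
\|W_1^G-W_2\|_{L^2(\Omega)}+\|I_\Omega(q_1^G-q_2)\|_{H^{-1}(\R^n)}\leq C|\log\ve|^{-1}.
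\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Let $\kappa=1$, $\Gamma=\partial\Omega$ and $M>0$. For each of the two terms on the left of (\ref{est1}) there are $c>0$, a sequence $\ve\to0$, and admissible pairs satisfying (\ref{data}) for which that term is at least $c|\log\ve|^{-1}$.
\end{theorem}
To our knowledge the exponent in Theorems \ref{scalar} and \ref{matrix} is new even for full data. The constants do not depend on the distance from $0$ to the Dirichlet spectra. As in \cite{T}, all Dirichlet data are used. We do not know whether the exponent $1$ persists when they too are confined to $\Gamma$.

The article has three parts. In Part I we regard a product $u(x)v(y)$ of solutions as a solution of two equations in $2n$ variables. We show that a bilinear form which vanishes on solutions can be expressed through these two equations, with bounds in the weight $e^{r(x,y)/h}$, where $r$ is the distance of a conformal metric of nonpositive curvature. The method is modelled on H\"ormander's estimates for $\bar\partial$ \cite{H}. The convexity of such a distance was used in \cite{O1,O2,CFKU} to continue mixed Green kernels. Integration by parts on the product, and an identity similar to (\ref{rep}), also appear in \cite{CFKU}.

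In Part II we prove that the left sides of (\ref{est1}) and (\ref{est2}) are $O(h)$ as soon as the difference of the full DN maps decays like $h^{-N}e^{-|x-y|/h}$ away from the diagonal.

In Part III we deduce this decay from (\ref{data}), with $h=C/|\log\ve|$. Here we combine Part I with the Carleman estimate of \cite{BU,DKSU}, applied after an inversion as in \cite{DKSU2}. We end with the proof of Theorem \ref{sharp}.

\section*{PART I - Weighted Estimates on a Product Domain}
\section{An A-Priori Estimate}
Let $U$ be a bounded smooth domain in a Cartan--Hadamard manifold of dimension $n\geq3$. The indices $1,2$ refer to the variables $x,y$ of $U\times U$. Let $r(x,y)$ be the distance and $\Pi$ the parallel transport from $y$ to $x$. Fix $o\notin\bar U$ and put $t=r(o,\cdot)^2/2$, so that $\nabla^2t\geq1$ and $\nabla t\neq0$ on $\bar U$.

Fix a smooth even function $\vartheta$ with $\vartheta(\tau)=\tau^2/2$ on $[0,1]$, with $\vartheta''$ nonincreasing on $[0,\infty)$, and with $\vartheta''(\tau)=\tau^{-2}$ for $\tau\geq2$. Our weight is
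\[\varphi=\theta(r)+st(x)+st(y),\qquad\theta(r)=s\vartheta(r/\delta),\]
where $s$ is large and $0<\delta\leq\delta_0(s)$. In this section constants are independent of $s$ and $\delta$, and $o(1)$ refers to $s\to\infty$. Put $r_\delta=r+\delta$ and $m=\theta'(r)/r$. Then
\begin{equation}\label{sizes}
m\asymp\frac{s}{\delta r_\delta},\qquad\theta''\asymp\frac{s}{r_\delta^2},\qquad\theta''\leq m,\qquad s^2\leq m.
\end{equation}
The set $\{mr^2\leq s\}$ is $\{r\leq\delta\}$, and there $m=\theta''=s/\delta^2$. Norms and integrals in this section are taken with the measure $e^\varphi dV(x)dV(y)$. The formal adjoint of $\Delta_j$ is $\Delta_j^*=e^{-\varphi}\Delta_je^\varphi$.

Let $\mathcal V$ be the set of pairs $R=(R_1,R_2)$ in $H^2(U\times U)$ such that $R_j$ has zero Cauchy data on the face where the $j$-th variable lies in $\partial U$. We extend $R$ by zero, which keeps $Z_j=\nabla_jR_j$ in $L^2$. Set
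\[Z=(Z_1,Z_2),\qquad S=R_1+R_2,\qquad T=Z_1-\Pi Z_2,\]
\[\cZ=\|Z\|^2,\qquad\cS=\|mS\|^2,\qquad\cT=\|\sqrt{\theta''}\,T\|^2,\]
\[\mathcal E=\|\Delta_1^*R_1\|^2+\|\Delta_2^*R_2\|^2,\qquad\mathcal F=\|\Delta_1R_1+\Delta_2R_2\|^2.\]

\begin{proposition}\label{apriori}
There is $c>0$ such that for large $s$ and all $R\in\mathcal V$
\[c(s\cZ+\cT+\cS)\leq2\mathcal F-2\,\mathrm{Re}\langle\Delta_2^*R_1,\Delta_1^*R_2\rangle.\]
\end{proposition}
The proof consists of four lemmas. Expanding $\|Z_j+\frac12R_j\nabla_j\varphi\|^2\geq0$ gives $\|Z_j\|^2\geq\int(\frac14|\nabla_j\varphi|^2+\frac12\Delta_j\varphi)|R_j|^2$. Since $\Delta_j\varphi\geq m$, we obtain an inequality which will be used repeatedly:
\begin{equation}\label{hardy}
\int(\theta'^2+m)|R|^2\leq C\cZ.
\end{equation}

\begin{lemma}\label{bochner}
We have
\[\mathcal F-2\,\mathrm{Re}\langle\Delta_2^*R_1,\Delta_1^*R_2\rangle\geq\mathcal E+3s\cZ+(4-o(1))\cT-(2n+o(1))\cS-Cs\|\sqrt m\,R\|^2.\]
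\end{lemma}
\pf
By density we may assume that $R_j$ is smooth and vanishes near its face. No boundary terms then occur, and the left side equals $\mathcal E+\sum_{j,l}\langle[\Delta_l^*,\Delta_j]R_j,R_l\rangle$. Write $\Delta_l^*=(\nabla_l+\nabla_l\varphi)^2$, commute, and integrate by parts once. The sum becomes
\begin{equation}\label{comm}
\int\Big(4\nabla^2\varphi(Z,\bar Z)+4\,\mathrm{Re}\sum_j\bar R_j\,d(\Delta_j\varphi)(Z)+\sum_{j,l}c_{jl}R_j\bar R_l\Big),
\end{equation}
\[c_{jl}=\Delta_j\Delta_l\varphi-2|\nabla_j\nabla_l\varphi|^2-2\delta_{jl}\mathrm{Ric}(\nabla_j\varphi,\nabla_j\varphi).\]

Let $\sigma=r^2/2$. Since the curvature is nonpositive, the second variation formula gives $\nabla^2\sigma(Z,\bar Z)\geq|T|^2$. Also $|dr(Z)|\leq|T|$ and $\nabla^2\theta=m\nabla^2\sigma-(m-\theta'')dr^2$. Hence
\[\nabla^2\varphi(Z,\bar Z)\geq\theta''|T|^2+s|Z|^2.\]
The function $\sigma$ is smooth, with $|\nabla_j\sigma|^2=2\sigma$, $\nabla_j^2\sigma=I+O(r^2)$ and $\nabla_1\nabla_2\sigma=-\Pi+O(r^2)$. Thus $\Delta_j\theta=\gamma+me_j$, where $\gamma=\theta''+(n-1)m$ and $e_j=\Delta_j\sigma-n$ is smooth and $O(r^2)$. The $i$-th derivatives of $m$ and $\gamma$ with respect to $\sigma$ are $O(mr_\delta^{-2i})$. Therefore
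\begin{align*}
d(\Delta_j\varphi)(Z)&=\gamma_\sigma\,d\sigma(Z)+O(\theta'+s)|Z|,\\
c_{jl}&=2\sigma\gamma_{\sigma\sigma}+n\gamma_\sigma-2\theta''^2-2(n-1)m^2+O(\theta'^2+sm).
\end{align*}
The main terms do not depend on $j,l$, so in (\ref{comm}) they involve $R$ only through $S$ and $T$. By (\ref{sizes}) their contribution to the integrand is at least
\[-Cs^{-1/2}\sqrt{\theta''}|T|\,m|S|-(2n+C/s)m^2|S|^2.\]
By (\ref{hardy}) the remainders contribute at most $C\cZ+Cs\|\sqrt mR\|^2$ in absolute value.\epf

Near the diagonal, the term $2n\cS$ will be controlled by the following Euclidean inequality.

\begin{lemma}\label{model}
Let $m>0$ be constant and let $R_1,R_2$ be compactly supported in $\R^{2n}$, with $R_j,\partial_xR_1,\partial_yR_2\in L^2$. Let $\psi(y)$ be smooth with $\psi''\geq0$ near the supports. Then, for the measure $e^{m|x-y|^2/2+\psi(y)}dxdy$,
\[(n-1)m\|R_1+R_2\|^2\leq\|\partial_xR_1-\partial_yR_2\|^2.\]
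\end{lemma}
\pf
We may assume $R_j$ smooth. For a compactly supported vector field $V(y)$ and the weight $e^\psi$, put $\tilde\partial_i=\partial_i+\partial_i\psi$. Integration by parts gives
\begin{equation}\label{div}
\|\mathrm{div}\,V\|^2=\sum_{i,j}\langle\tilde\partial_jV_i,\tilde\partial_iV_j\rangle+\int\psi''(V,\bar V)\leq\sum_{i,j}\|\tilde\partial_jV_i\|^2+\int\Delta\psi|V|^2=\|\partial V\|^2.
\end{equation}
In the variables $Y=\sqrt m(x-y)$ and $y$ we have $\partial_xR_1-\partial_yR_2=\partial_Yf-\partial_yR_2$, where $f=\sqrt m(R_1+R_2)$. Expand in the Hermite functions $\partial_Y^\alpha e^{-|Y|^2/2}$. The operator $\partial_{Y_i}$ raises the degree by one, and on functions of degree $j$
\[\|\partial_Yf\|^2=(j+n)\|f\|^2,\qquad\|\partial_Y^*f\|^2=j\|f\|^2.\]
By orthogonality we may assume that $f$ has degree $j$ and $R_2$ has degree $j+1$. Applying (\ref{div}) to $V=\partial_Y^*R_2$ gives $|\langle\partial_Yf,\partial_yR_2\rangle|\leq\sqrt{j+1}\,\|f\|\|\partial_yR_2\|$. Hence $\|\partial_Yf-\partial_yR_2\|^2\geq((j+n)-(j+1))\|f\|^2$.\epf

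\begin{lemma}\label{Slemma}
$(n-1)\cS\leq(1+o(1))\cT+o(1)(s\cZ+\mathcal E+\mathcal F)$.
\end{lemma}
\pf
Put $K=s^{2/3}$. On $\{mr^2\geq K\}$ we use the pointwise identity
\[\sum_j(\Delta_j^*R_j-\Delta_jR_j)=2d\varphi(Z)+\sum_j(|\nabla_j\varphi|^2+\Delta_j\varphi)R_j.\]
There $\theta'\geq s$, so the coefficient of $R_j$ is $\theta'^2+\gamma+O(s\theta')$. Dividing by $\theta'^2/m=mr^2$ we get
\[m|S|\leq\frac{2|T|}r+\frac CK\big(s|Z|+s\theta'|R|+|\Delta_1^*R_1|+|\Delta_2^*R_2|+|\Delta_1R_1+\Delta_2R_2|\big).\]
Since $\theta''r^2\geq cK$ on this set and $s^2/K^2=o(s)$, the set contributes $o(1)(\cT+s\cZ+\mathcal E+\mathcal F)$ to $\cS$.

For the remaining set let $\chi=\chi_0(mr^2/K)$, where $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put $\varrho=s^{-5/12}$. Choose functions $\eta_i$ with supports of diameter $\varrho$ such that $\sum\eta_i^2=1$ on $\bar U$ and $\sum|\nabla\eta_i|^2\leq C\varrho^{-2}$. Let $R^i=\eta_i(y)\chi R$, and use normal coordinates centred in $\supp\eta_i$.

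On $\supp R^i$ the function $t$ is convex in these coordinates, $\Pi=I+O(r)$, and $r^2=(1+O(\varrho^2))|x-y|^2$. As $K\varrho^2\to0$, our measure is $(1+o(1))e^{m|x-y|^2/2+2st(y)}dxdy$ there. Since $\Pi\nabla_2\chi=-\nabla_1\chi$,
\[\nabla_1R_1^i-\Pi\nabla_2R_2^i=\eta_i\chi T+\eta_iS\nabla_1\chi-\chi R_2\Pi\nabla\eta_i.\]
Apply Lemma \ref{model} to each $R^i$ and sum the squares. Using $|\nabla\chi|^2\leq Cm/K$, $mr^2\leq2K$ and (\ref{hardy}), we find
\[\sqrt{n-1}\,\|m\chi S\|\leq(1+o(1))\cT^{1/2}+CK^{-1/2}\cS^{1/2}+C(\varrho^{-1}+K^{1/2})\cZ^{1/2}.\]
The lemma follows because $\varrho^{-2}+K=o(s)$.\epf

\begin{lemma}\label{Rlemma}
$s\|\sqrt mR\|^2\leq o(1)(s\cZ+\cT+\cS)$.
\end{lemma}
\pf
By (\ref{hardy}) the set $\{mr^2\geq C_1\}$ contributes at most $Cs\cZ/C_1$. So it suffices to treat $\mathcal O=\{|x-y|\leq C_2m^{-1/2}\}$, in a global chart, for each fixed $C_2$. Here $m=s/\delta^2$. On the set $\mathcal O'$ obtained by doubling $C_2$ we have $e^\varphi\asymp e^{2st(x)}$.

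Let $\sharp$ denote mollification in $y$ at the scale $\ell=s^{-1/4}m^{-1/2}$. Then
\[(\partial_x+\partial_y)R_1^\sharp=(\partial_xR_1-\partial_yR_2)^\sharp+\partial_yS^\sharp.\]
Since $\nabla t\neq0$, integration of $\mathrm{div}(e^{2st}|f|^2\nabla t)$ gives $s\|e^{st}f\|_{L^2}\leq C\|e^{st}\nabla f\|_{L^2}$ for $f\in H^1_0(U)$. Applying this to $R_1^\sharp$ with $x-y$ fixed,
\[\|R_1^\sharp\|_{\mathcal O}\leq Cs^{-1}\big(\|T\|_{\mathcal O'}+m^{-1/2}\|Z\|+\ell^{-1}\|S\|_{\mathcal O'}\big).\]
Now $R_2=(R_2-R_2^\sharp)+S^\sharp-R_1^\sharp$, $\|R_2-R_2^\sharp\|_{\mathcal O}\leq C\ell\|Z\|$ and $R_1=S-R_2$. It follows that $sm\|R\|^2_{\mathcal O}\leq Cs^{-1/2}(s\cZ+\cT+\cS)$.\epf

Proposition \ref{apriori} follows by inserting Lemmas \ref{Slemma} and \ref{Rlemma} into Lemma \ref{bochner}, because $4-\frac{2n}{n-1}\geq1$ for $n\geq3$. It applies entrywise to matrix functions.

\section{Bilinear Forms Which Vanish on Solutions}
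From now on $U\subset\R^n$ is a bounded smooth domain, $L^2$ norms are unweighted, and $h>0$ is small. We call $r$ a \emph{Hadamard distance} if a neighbourhood of $\bar U$, with a smooth metric $e^{2\psi}dx^2$, is an open subset of a Cartan--Hadamard manifold whose distance is $r$. The Euclidean distance is an example.

Consider operators on column and row vectors respectively,
\[L_1u=-\Delta u+b_1\cdot\nabla u+c_1u,\qquad L_2v=-\Delta v+\nabla v\cdot b_2+vc_2,\]
with matrix coefficients $b_j\in W^{1,\infty}(\R^n)$ and $c_j\in L^\infty(\R^n)$. Constants depend on the coefficients only through their norms. On matrix functions $w(x,y)$, such as $u\otimes v=u(x)v(y)$, we let $L_1$ act in $x$ and $L_2$ in $y$. These actions commute. We write $(F,w)=\int\tr(Fw)\,dxdy$.

\begin{proposition}\label{solve}
Let $r$ be a Hadamard distance.

(a) Suppose $F\in L^2(U\times U)$ and $(F,u\otimes v)=0$ for all $u,v\in L^2(U)$ with $L_1u=0$, $L_2v=0$. Then there are $R_1,R_2$, vanishing outside $U\times U$, with
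\begin{equation}\label{rep}
(F,w)=(R_1,L_1w)+(R_2,L_2w),\qquad w\in H^2(U\times U),
\end{equation}
and $\|e^{r/h}R\|\leq Ch\|e^{2r/h}F\|$. If $r$ is Euclidean, the same bound holds for $T=\nabla_xR_1-\nabla_yR_2$ and for $h^{-1}S=h^{-1}(R_1+R_2)$.

(b) For $a\in U$, $f\in L^2(U)$ and $j=1,2$ there is $z\in H^2(U)$ with $L_jz=f$ and
\[\sum_{|\alpha|\leq2}\|e^{-r(a,\cdot)/h}\partial^\alpha z\|\leq Ch^{-2}\|e^{-r(a,\cdot)/2h}f\|.\]
\end{proposition}
\pf
The operator $P_j=-L_j^te^{-2\psi}$ differs from the Laplace--Beltrami operator $\Delta_j$ by first order terms with bounded coefficients. For large $s$ these are absorbed by $s\cZ$. So Proposition \ref{apriori} gives
\begin{equation}\label{pert}
s\cZ+\cT+\cS\leq C\|e^{\varphi/2}(P_1R_1+P_2R_2)\|^2
\end{equation}
for $R\in\mathcal V$ whenever $R_1=0$, or $R_2=0$, or $\Delta_2^*R_1=\Delta_1^*R_2$. Fix such an $s$ and put $\delta=s\vartheta'(\infty)h/4$. Then $ce^{r/h}r_\delta/h\leq e^{\varphi/2}\leq Ce^{2r/h}$. By (\ref{sizes}) and (\ref{hardy}), the left side of (\ref{pert}) controls $h^{-1}R$, $h^{-1}T$ and $h^{-2}S$ in the weight $e^{r/h}$.

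(a) Suppose first that $P_j$ has smooth coefficients, and let $R^0\in C_c^\infty(U\times U)$. We seek $K\in H^2_0(U\times U)$ such that $R=R^0+(P_2K,-P_1K)$ satisfies $\Delta_2^*R_1=\Delta_1^*R_2$. This is a variational problem for the weighted form $\sum_j\langle P_jK,\Delta_jK'\rangle$. The form is coercive, since Proposition \ref{apriori} with one component zero bounds $(P_j-\Delta_j)K$ by $Cs^{-1/2}$ times $\Delta_jK$ in the weighted norm. So $K$ exists.

It solves an equation whose principal part is $\Delta_1^2+\Delta_2^2$. With clamped boundary conditions this is a sum of two commuting positive self-adjoint operators. Its domain is the intersection of their domains, and so lies in $H^4(U\times U)$. Its inverse therefore maps $H^{-2}\to H^2$ and $L^2\to H^4$, hence $H^{-1}\to H^3$. Two bootstrap steps give $K\in H^4$. Thus $R\in\mathcal V$, it satisfies (\ref{pert}), and $\sum P_jR_j=\sum P_jR_j^0$.

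In general, the $L^2$ solutions of $L_1w=L_2w=0$ form the closed span of the products of solutions. So $F$ is an $L^2$ limit of functions $\sum P_jR_j^0$ with $R^0\in C_c^\infty$. This remains true if the coefficients of $P_j$ are mollified finely enough at each step. Apply the above construction and pass to a weak limit of $R$ and $Z$. We obtain $F=\sum P_jR_j$ in distributions on a neighbourhood of $\bar U\times\bar U$, together with (\ref{pert}). Renaming $-e^{-2\psi}R_j$ as $R_j$ proves (a).

(b) In (\ref{pert}) let one component vanish, and let the other concentrate at $a$ in the passive variable. This gives $\|e^{r(a,\cdot)/h}u\|\leq C\|e^{2r(a,\cdot)/h}L_j^tu\|$ for $u\in C_c^\infty(U)$. Use this with $2h$ on a slightly larger domain, then apply the Hahn--Banach theorem and interior estimates on balls of radius $h$.\epf

We need a version for singular forms. For $a\in h\Z^n$ let $B_a=B(a,nh)$ and $B_a^*=B(a,2nh)$. Let $\chi_a=\chi((\cdot-a)/h)\in C_c^\infty(B_a)$ be a partition of unity. Write $\|u\|_{H^j_h}=\sum_{|\alpha|\leq j}\|(h\partial)^\alpha u\|$. For a bilinear form $\beta$ on $H^2\times H^2$ define the block norms
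\[\|\beta\|_{a,b}=\sup\{|\beta(u,v)|:\ u\in H_0^2(B_a),\ v\in H_0^2(B_b),\ \|u\|_{H^2_h},\|v\|_{H^2_h}\leq1\}.\]
Through its Schwartz kernel, $\beta$ also acts on smooth functions $w(x,y)$. Finally put
\[\tn F=h^{-n/2}\|e^{-r/h}F\|_{L^2(U\times U)},\quad\tn F_1=\sum_{|\alpha|\leq n+2}\tn{(h\partial_y)^\alpha F},\quad\tn F_2=\sum_{|\alpha|\leq n+2}\tn{(h\partial_x)^\alpha F}.\]

\begin{proposition}\label{forms}
Let $\beta$ be supported in a fixed compact subset of $U\times U$. Suppose $\beta(u,v)=0$ whenever $L_1u=0$ and $L_2v=0$ in $U$, and set
\[\cN^2=h^n\sum_{a,b}e^{4r(a,b)/h}\|\beta\|_{a,b}^2.\]
(a) There are bilinear forms with $\beta(u,v)=\cR_1(L_1u,v)+\cR_2(u,L_2v)$ for $u,v\in H^2(U)$ and
\[|\cR_1(f,v)|\leq C\cN\sum_{|\alpha|\leq2}\tn{f\otimes\partial^\alpha v},\qquad|\cR_2(u,f)|\leq C\cN\sum_{|\alpha|\leq2}\tn{\partial^\alpha u\otimes f}.\]
(b) Let $r$ be Euclidean and $w\in C^\infty(\R^{2n})$. If $L_jw=F_0+F_j+(\nabla_x+\nabla_y)\cdot G_j$ for $j=1,2$, with $G_j$ locally Lipschitz, then
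\[|\beta(w)|\leq Ch\cN\Big(h\tn{F_0}+\sum_{j=1}^2\big(\tn{F_j}+\tn{G_j}_j+h\tn{L_jw}_j\big)\Big).\]
\end{proposition}
\pf
Let $L$ be $L_1$ or $L_2$. Let $\pi_a$ be the orthogonal projection of $L^2(B_a^*)$ onto the solutions of $Lu=0$, and let $L_a^{-1}$ be the Dirichlet inverse on $B_a^*$. Then
\[\chi_au=\mathcal P_au+\mathcal G_aLu,\qquad\mathcal P_a=\chi_a\pi_a,\quad\mathcal G_a=\chi_a(1-\pi_a)L_a^{-1}.\]
By interior estimates, $\mathcal G_a:L^2\to H^2_h$ has norm $O(h^2)$. On a ball between $B_a$ and $B_a^*$, solutions satisfy $|u(x)|\leq Ch^{-n/2}\|u\|_{L^2(B_a^*)}$. So $\mathcal P_a:L^2\to H^2_h$ has Hilbert--Schmidt norm $O(1)$. Now
\[\beta(u,v)=\sum_{a,b}\beta(\mathcal P_au,\mathcal P_bv)+\sum_{a,b}\beta(\mathcal G_aL_1u,\chi_bv)+\sum_{a,b}\beta(\mathcal P_au,\mathcal G_bL_2v).\]
The first sum is $(F,u\otimes v)$ with $\|e^{2r/h}F\|\leq Ch^{-n/2}\cN$, and it vanishes on solutions. Part (a) follows from Proposition \ref{solve}(a) and the Cauchy--Schwarz inequality.

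For (b), note that the embedding $H_h^{n+2}(B_b)\to H_h^2(B_b)$ also has Hilbert--Schmidt norm $O(1)$. So the last two sums, applied to $w$, are at most $Ch^2\cN\sum_j\tn{L_jw}_j$. Since $(\nabla_x+\nabla_y)R_1=\nabla_yS+T$ and $(\nabla_x+\nabla_y)R_2=\nabla_xS-T$, formula (\ref{rep}) becomes
\[(F,w)=(S,F_0-\nabla_y\cdot G_1-\nabla_x\cdot G_2)+(R_1,F_1)+(R_2,F_2)+(T,G_2-G_1).\]
The bounds on $R$, $S$ and $T$ finish the proof.\epf

\section*{PART II - Full Data Estimate}
\section{Estimates at the Boundary}
Fix two admissible pairs satisfying (\ref{data}), and put $A=W_1-W_2$. We may assume that
\begin{equation}\label{normal}
\nu\cdot A=0\quad\text{on }\partial\Omega.
\end{equation}
Indeed, let $f$ be a Hermitian Lipschitz extension of $-\nu\cdot A$, let $\eta$ be a mollifier, and let $\mathsf d$ be smooth, positive in $\Omega$, and equal to the boundary distance near $\partial\Omega$. Then $p(x)=\mathsf d(x)\int f(x-\mathsf d(x)z)\eta(z)dz$ is bounded in $W^{2,\infty}(\Omega)$, with $p=0$ and $\partial_\nu p=\nu\cdot A$ on $\partial\Omega$. Transforming $(W_2,q_2)$ by $e^{ip}$ gives (\ref{normal}). It increases $M$ by a controlled amount and affects neither the data nor the conclusions of the theorems.

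Let $L_1=H_{W_1,q_1}$ and $L_2v=(H_{W_2,q_2}v^*)^*$, and define
\[k(u,v)=\int_{\partial\Omega}v\,(\Lambda_{W_1,q_1}-\Lambda_{W_2,q_2})u.\]
The DN maps are Hermitian, so (\ref{data}) gives
\begin{equation}\label{cross}
|k(u,v)|\leq C\ve\|u\|_{H^2}\|v\|_{H^2}\quad\text{if the trace of $u$ or of $v$ is supported in }\Gamma.
\end{equation}
The result of this part concerns the full form $k$.

\begin{theorem}\label{full}
For every $N\geq1$ there are $C,h_0>0$ with the following property. If $h\leq h_0$, $\ve\leq h^2$ and
\begin{equation}\label{decay}
\|k\|_{a,b}\leq h^{-N}e^{-|a-b|/h}\qquad\text{for all }a,b\in h\Z^n,
\end{equation}
then the conclusions of Theorems \ref{scalar} and \ref{matrix} hold with $Ch$ on the right of (\ref{est1}) and (\ref{est2}).
\end{theorem}

On matrix functions consider the unitary connection $\cD f=\nabla f+iW_1f-ifW_2$. For $w(x,y)$ define the current
\[J=\big(\nabla_xw-\nabla_yw+iW_1w+iwW_2\big)\big|_{x=y}.\]
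If $w=u\otimes v$ with $L_1u=0$ and $L_2v=0$, then
\begin{equation}\label{cons}
\cD\cdot J=q_1uv-uvq_2.
\end{equation}
For such solutions in $\Omega$ we have $k(u,v)=\int_{\partial\Omega}\tr(\nu\cdot J)$, and therefore
\begin{equation}\label{green}
k(u,v)=\beta_0(u,v):=\int_\Omega\tr\big(-iA\cdot J+(q_1-q_2)uv\big).
\end{equation}
By (\ref{normal}) and an integration by parts, $\beta_0$ is bounded on $H^1\times L^2$ and on $L^2\times H^1$, and
\begin{equation}\label{beta0}
\beta_0(u,v)=-2i\int_\Omega vA\cdot\nabla u+O(\|u\|_{L^2}\|v\|_{L^2}).
\end{equation}
The next lemma is a standard duality argument. It will also be used in Part III.

\begin{lemma}\label{dual}
Let $\Omega'\subset\Omega$ be a smooth domain, $L=L_1$ or $L_2$, $\phi\in C^\infty(\bar\Omega';\R)$ and $0<h\leq1$. Let $\chi\in C^\infty(\partial\Omega')$ satisfy $|\partial^\alpha\chi|\leq C_\alpha h^{-|\alpha|}$. Suppose that
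\[\|e^{\phi/h}z\|\leq C\|e^{\phi/h}L^tz\|+C\|\chi e^{\phi/h}\partial_\nu z\|_{L^2(\partial\Omega')},\qquad z\in H^2\cap H^1_0(\Omega').\]
Then for $f\in L^2(\Omega')$ there is a solution of $Lv=f$ with trace supported in $\supp\chi$ and $\|e^{-\phi/h}v\|_{H^2}\leq Ch^{-N}\|e^{-\phi/h}f\|$. Here $N$ is an absolute constant.
\end{lemma}
\pf
By elliptic regularity we may put the $H^2$ norm on the left of the hypothesis, losing a power of $h$. Since $\|\cdot\|_{L^2}\leq\|\cdot\|_{H^{1/2}}^{3/4}\|\cdot\|_{H^{-3/2}}^{1/4}$, we may then replace the boundary norm by that of $H^{-3/2}$, losing another power. The Hahn--Banach theorem gives $v$ and $\gamma$ with $\|e^{-\phi/h}v\|+\|\gamma\|_{H^{3/2}}\leq Ch^{-N}\|e^{-\phi/h}f\|$, such that $Lv=f$ and $v|_{\partial\Omega'}=\chi e^{\phi/h}\gamma$ in the sense of transposition. The first order coefficients are Lipschitz, so elliptic regularity bounds $e^{-\phi/h}v$ first in $H^1$ and then in $H^2$.\epf

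The hypothesis holds for $\Omega'=\Omega$, $\phi=0$, $h=1$ and $0\neq\chi\in C_c^\infty(\Gamma)$, with a constant depending on the potentials only through $M$. Otherwise compactness would give $z\neq0$ with $|\Delta z|\leq C(|z|+|\nabla z|)$ and zero Cauchy data on an open subset of $\Gamma$, contrary to unique continuation.

\begin{lemma}\label{bdry}
Let $\alpha=\sup_{\partial\Omega}|A|$ and $\ve\leq h^2$. Then $\|k\|_{a,b}\leq C(1+\alpha/h)$. If (\ref{decay}) holds as well, then $\alpha\leq Ch^{3/4}$.
\end{lemma}
\pf
Let $h\leq\ell\leq1$. Let $u,v$ be bounded in $H^2_\ell$ and supported in balls of radius $C\ell$ about boundary points $p,p'$. Let $u^0,v^0$ be the harmonic functions in $\Omega$ with the same traces. The trace of $u$ has $L^2$ norm $O(\ell^{-1/2})$. By the dual Sobolev inequality it has $H^{-1/2}$ norm $O(1)$. Hence
\[\|u^0\|+\ell\|\nabla u^0\|+\||x-p|\nabla u^0\|\leq C,\]
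where the last bound is Caccioppoli's inequality with the cutoff $(|x-p|-C\ell)_+$.

Thus $L_1u^0$ is bounded in $H^{-1}(\Omega)$, and the solution $u^1\in H_0^1$ of $\Delta u^1=L_1u^0$ is bounded in $H^1$. Then $L_1(u^0+u^1)$ is bounded in $L^2$. Lemma \ref{dual} gives $u^2$, bounded in $H^2$ and with trace supported in $\Gamma$, such that $L_1(u^0+u^1+u^2)=0$. Do the same for $v$. From (\ref{cross}), (\ref{green}) and (\ref{beta0}),
\[k(u,v)=-2i\int_\Omega v^0A(p)\cdot\nabla u^0+O(1).\]
Taking $\ell=h$ proves the first assertion.

For the second, choose $p$ and a unit vector $\xi\in\C^\kappa$ such that $\xi^*A(p)\xi=\alpha'e$, where $\alpha'\geq c\alpha$ and $e$ is a unit tangent vector. Fix a nonzero radial function $0\leq\eta\in C_c^\infty(B(0,1))$ and take
\[u=\ell^{-n/2}\eta\Big(\frac{x-p}\ell-2e\Big)\xi,\qquad v=\ell^{-n/2}\eta\Big(\frac{x-p}\ell+2e\Big)\xi^*.\]
Then $k(u,v)=-2i\alpha'\int v^0\partial_eu^0+O(1)$. Rescale about $p$ and let $\ell\to0$. The functions $u^0,v^0$ converge weakly in $H^1$, and locally in $L^2$, to Poisson integrals in a half space. The bound on $|x-p|\nabla u^0$ controls the tails. So $\ell\int v^0\partial_eu^0$ converges, uniformly in $p$ and $e$, to half the pairing of the two traces through the Riesz transform $\partial_e(-\Delta')^{-1/2}$. This limit is nonzero, because the kernel $c\,e\cdot(x-y)/|x-y|^n$ has one sign on the supports. Hence $\alpha\leq C\ell(1+|k(u,v)|)$. For $\ell=h^{3/4}$, (\ref{decay}) gives $k(u,v)=O(1)$.\epf

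Assume the hypotheses of Theorem \ref{full}, and rename $12Nh$ as $h$. A block at the new scale splits into boundedly many old blocks. So $\|k\|_{a,b}\leq Ch^{-N}e^{-12N|a-b|/h}$, while Lemma \ref{bdry} gives $\|k\|_{a,b}\leq Ch^{-1/4}$. The geometric mean with weight $1/(4N)$ on the first bound gives
\begin{equation}\label{kgood}
\|k\|_{a,b}\leq Ch^{-1/2}e^{-3|a-b|/h}.
\end{equation}

\section{Estimate for the Magnetic Potential}
\subsection{Extension and Choice of Gauge}
Let $V$ be a ball containing $\bar\Omega$, and let $U=3V$. Extend $q_1,q_2$ by zero. Extend $W_1$ and $A$ to Hermitian Lipschitz fields supported in $V$, and multiply the extension of $A$ by $(1-h^{-3/4}\mathrm{dist}(x,\Omega))_+$. By Lemma \ref{bdry}, $A$ remains uniformly Lipschitz. Outside $\Omega$ it is $O(h^{3/4})$ and supported in a layer of width $h^{3/4}$. So
\begin{equation}\label{outside}
h^n\sum_a\sup_{B_a}|(1-I_\Omega)A|^2\leq Ch^{9/4}.
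\end{equation}
Put $W_2=W_1-A$.

Let $g\in I+\dot H^1(\R^n)$ minimize $\|\cD g\|_{L^2(\R^n)}$. The problem is uniformly coercive by Kato's inequality $|\nabla|f||\leq|\cD f|$ and the Sobolev inequality. Set
\[E=\cD g,\qquad\rho=\|E\|_{L^2(\R^n)}.\]
Then $\cD\cdot E=0$, so $g$ is bounded in $W^{2,p}_{loc}$ for every $p<\infty$. Outside $V$ we have $E=\nabla g$, and Hardy's inequality gives
\begin{equation}\label{ext}
\|g-I\|_{L^2(U\setminus V)}\leq C\rho.
\end{equation}
Let $\chi\in C_c^\infty(2V)$ equal $1$ on $V$, and put
\[\tilde g=I+\chi(g-I),\qquad E'=\cD\tilde g-i(1-I_\Omega)A,\qquad Q=q_1g-gq_2,\]
\[\beta_1(w)=\int\tr\big(E'^*\cdot J+Q^*w(x,x)\big)dx.\]
Pair (\ref{cons}) with $\tilde g-I$ and add (\ref{green}). This shows that $\beta=\beta_1-k$ vanishes on solutions in $U$.

We apply Proposition \ref{forms} to $\beta$ with the Euclidean distance. By (\ref{ext}), $\|\cD\tilde g\|\leq C\rho$. Also $\cD\tilde g$ is bounded in $W^{1,2n}$. Morrey's inequality on each $B_a$ and (\ref{outside}) therefore give $h^n\sum_a\sup_{B_a}|E'|^2\leq C(\rho+h)^2$. We have $\|\beta_1\|_{a,b}\leq C(1+h^{-1}\sup_{B_a}|E'|)$, and this block vanishes for $|a-b|>2nh$. Only $O(h^{1-n})$ balls $B_a$ meet $\partial\Omega$, so with (\ref{kgood}) we get
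\begin{equation}\label{Nbound}
\cN\leq C(1+\rho/h).
\end{equation}

\subsection{The Gauge Is Almost Parallel}
\begin{proposition}\label{rho}
$\rho\leq Ch$.
\end{proposition}
\pf
Let $E_h$ be the mollification of $E$ at scale $h$. In $L^2(U)$,
\[\|E_h-E\|+\|\cD\cdot E_h\|\leq Ch,\qquad\|\nabla E_h\|+h\|\Delta E_h\|\leq C.\]
Take $w=(x-y)\cdot E_h(x)$, so that $w(x,x)=0$ and $J=2E_h$. The Euler--Lagrange equation gives $\int\tr((\cD\tilde g)^*\cdot E)=\rho^2$. Hence
\[\beta_1(w)=2\rho^2+O(h\rho+h^2).\]
With $F_0=-2i(E_h\cdot W_2)(x)$, direct calculation gives
\[L_1w=F_0+F_1-\sum_i(\partial_{x_i}+\partial_{y_i})\big((x-y)\cdot\partial_iE_h(x)\big),\qquad L_2w=F_0+F_2,\]
where $|F_j|\leq C|\cD\cdot E_h|+C|x-y|(|E_h|+|\nabla E_h|)$. So Proposition \ref{forms}(b) and (\ref{Nbound}) give $|\beta(w)|\leq Ch^2\cN\leq C(h\rho+h^2)$.

Finally, on $B_a\times B_b$ write $x-y=(x-b)-(y-b)$, so that $w$ is a sum of boundedly many products. By (\ref{kgood}),
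\[|k(w)|\leq Ch^{(n+1)/2}\sum_{B_a\cap\partial\Omega\neq\emptyset}\|E\|_{L^2(B_a^*)}\leq Ch\|E\|_{L^2(\mathrm{dist}(\cdot,\partial\Omega)<Ch)}\leq Ch(h\rho)^{1/2}.\]
The last step is the trace inequality, since $E$ is bounded in $H^1(U)$. Altogether $\rho^2\leq C(h\rho+h^2)$.\epf

\section{Estimate for the Electric Potential}
\begin{proposition}\label{Q}
$\|Q\|_{H^{-1}(\R^n)}\leq Ch$.
\end{proposition}
\pf
Let $f\in C_c^\infty(V)$ be a matrix function with $\|f\|_{H^1}\leq1$. Put $\varsigma=2I_\Omega-1$ and $F=\varsigma f$. The change of sign across $\partial\Omega$ will make the contribution of $k$ small.

For $\zeta\neq0$ let $\Psi(\zeta,Y)$ be the mean of $e^{|\zeta|e\cdot Y/2}$ over unit vectors $e\perp\zeta$. It is an entire function of $|\zeta|^2|Y|^2-(\zeta\cdot Y)^2$. Let $\eta\in C_c^\infty(B(0,1))$ be radial with $\eta(0)=1$. With $X=(x+y)/2$ and $Y=x-y$, define
\[w=w[F]=(2\pi)^{-n}\int e^{i\zeta\cdot X}\eta(h\zeta)\Psi(\zeta,Y)\hat F(\zeta)d\zeta=h^{-n}\int\mathcal K\Big(\frac{X-z}h,\frac Yh\Big)F(z)dz.\]
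The kernel $\mathcal K$ is even in each argument, and $|\partial^\alpha\mathcal K(X,Y)|\leq C_{\alpha,j}\langle X\rangle^{-j}e^{2|Y|/3}$ for all $\alpha,j$. So $\tn{(h\partial)^\alpha w}\leq C_\alpha$.

Since $(i\zeta\pm|\zeta|e)^2=0$, the function $w$ is harmonic in $x$ and in $y$. Since $\nabla_Y\Psi$ vanishes at $\zeta=0$, each first derivative of $w$ has the form $(\nabla_x+\nabla_y)\cdot w'$, where $w'$ obeys the same bounds as $w$. The $W_j$ are Lipschitz, so Proposition \ref{forms}(b) applies with $F_0=0$. As $\cN\leq C$, it gives $|\beta(w)|\leq Ch$.

The function $w$ is even in $Y$, so $|J|\leq C|w(x,x)|$. Also $w(x,x)=\eta(hD)F$, which differs from $F$ by at most $Ch\|F\|_{BV}\leq Ch$ in $L^1$. Since $Q$ is bounded and supported in $\bar\Omega$, and $\|E'\|\leq Ch$,
\[\beta_1(w)=\int\tr(Q^*f)+O(h).\]

It remains to show that $k(w)=O(h)$. Let $\mathrm{pr}$ be the nearest point projection onto $\partial\Omega$. Since $k$ depends only on traces, we may replace $w$ by $w(\mathrm{pr}\,x,\mathrm{pr}\,y)$. Suppose $p\in B_a\cap\partial\Omega$. Let $f_a$ be the mean of $f$ on $B_a$, and let $\varsigma_a(z)=-\mathrm{sgn}(\nu(p)\cdot(z-p))$. Write
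\[w=w[F-f_a\varsigma_a]+f_aw[\varsigma_a].\]
By evenness, $w[\varsigma_a]$ vanishes when $X$ lies on the tangent plane at $p$. On $B_a\times B_b$ the function $h^{-1}\nu(p)\cdot(\mathrm{pr}\,x+\mathrm{pr}\,y-2p)$ and its derivatives $(h\partial)^\alpha$ are $O(h\langle(a-b)/h\rangle^2)$. This controls the second term. For the first we use Poincar\'e's inequality for $f-f_a$, and the fact that $\{\varsigma\neq\varsigma_a\}\cap B(p,\tau)$ has measure $O(\tau^{n+1})$. We find, on $B_a\times B_b$,
\[|(h\partial)^\alpha w(\mathrm{pr}\,x,\mathrm{pr}\,y)|\leq C_\alpha e^{|a-b|/h}\epsilon_a,\qquad\epsilon_a=h^{1-n}\int\Big\langle\frac{z-a}h\Big\rangle^{-n-2}(|f|+|\nabla f|)dz.\]
Expand each block in a Fourier series and apply (\ref{kgood}). This gives
\[|k(w)|\leq Ch^{n-1/2}\sum_{B_a\cap\partial\Omega\neq\emptyset}\epsilon_a\leq Ch^{1/2}\int\Big\langle\frac{\mathrm{dist}(z,\partial\Omega)}h\Big\rangle^{-2}(|f|+|\nabla f|)dz\leq Ch.\]
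\epf

\noindent{\bf Proof of Theorem \ref{full}}\\
The matrix $P=g^*g$ satisfies $\nabla P+i[W_2,P]=E^*g+g^*E$. Apply Kato's inequality to $P-I$, and then Poincar\'e's inequality with (\ref{ext}). By Proposition \ref{rho}, $\|P-I\|_{H^1(U)}\leq Ch$. Since $P$ is bounded in $C^1$, it is uniformly close to $I$ for small $h$. So $G=gP^{-1/2}$ is unitary, bounded in $W^{1,\infty}(U)$, and $\|G-g\|_{H^1(U)}\leq Ch$. Now
\[W_1^G-W_2=-iG^{-1}\cD G,\qquad q_1^G-q_2=G^{-1}(q_1G-Gq_2).\]
By Propositions \ref{rho} and \ref{Q} these are $O(h)$ in $L^2(U)$ and $H^{-1}(\R^n)$ respectively. If $\kappa=1$, then $q_1^G=q_1$ and $d(W_1^G-W_2)=dA$, and (\ref{outside}) lets us replace $A$ by $I_\Omega A$.\epf

\section*{PART III - Partial Data Estimate}
\section{Introduction}
We keep the notation $L_j$, $k$, $\beta_0$ and the normalization (\ref{normal}). We shall show that the measurements on $\Gamma$ control the whole DN map away from the diagonal.

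\begin{theorem}\label{partial}
There are $C,N,h_0>0$, depending only on $\Omega,\Gamma,M,\kappa$, such that (\ref{decay}) holds whenever $h\leq h_0$ and $\ve\leq e^{-C/h}$.
\end{theorem}
For small $\ve$, Theorems \ref{scalar} and \ref{matrix} follow from Theorems \ref{full} and \ref{partial} with $h=C/|\log\ve|$. For the remaining $\ve$ they follow from the a-priori bounds, with $G=I$.

We must bound the finite quantity
\[\cM=\max_{a,b}e^{|a-b|/h}\|k\|_{a,b}\]
by a power of $1/h$. We first estimate $k$ on solutions with interior sources in terms of $\cM$. We then use such solutions to show that the maximum is attained within distance $Ch\log(1/h)$ of the diagonal. The exponent $N$ may increase from line to line.

\section{Preliminary Estimates}
Put $\Sigma=\partial\Omega\setminus\Gamma$. Choose $z_*\notin\bar\Omega$ close to a point of $\Gamma$, so that $z_*$ and $\Omega$ lie in the same component of $\R^n\setminus\Sigma$. In this part $U\supset\bar\Omega$ is a bounded smooth domain with $z_*\notin\bar U$. The potentials are extended to $\R^n$ with controlled norms. Let $\cB\subset\Omega$ be a closed ball, or a union of two disjoint closed balls.

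\begin{lemma}\label{metric}
For each $M_0>0$ there is a Hadamard distance with
\[r(x,y)\leq\tfrac12|x-y|\ \text{ on }\Sigma\times\Sigma,\qquad r(x,y)\geq2M_0|x-y|\ \text{ on }\cB\times U.\]
\end{lemma}
\pf
Apply an inversion centred at $z_*$, which is conformal and bi-Lipschitz on $\bar U$. The image of $\cB$ lies in the unbounded component of the complement of the image of $\Sigma$. We keep the names of these sets, and fix $\lambda$ with $\Sigma\subset B(0,\lambda)$. Shrink the balls of $\cB$ and move them along paths avoiding $\Sigma$. This gives a diffeomorphism $\Xi$ of $\R^n$, equal to the identity on $\Sigma$ and outside a compact set, with $|\Xi|>3\lambda$ on $\cB$.

The function $\tau=|\Xi|^2$ has one critical point. Its Hessian is positive there and outside a compact set. So for some $K$ we have $\tr_P\nabla^2\tau+K|\nabla\tau|^2\geq0$ for every $2$-plane $P$. For $K'\geq K$ put
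\[\psi=f(\tau),\qquad f(\tau)=e^{K\tau}+e^{K'(\tau-2\lambda^2)}-C_0.\]
Then $f'\geq K$ and $f''\geq Kf'$. The metric $e^{2\psi}dx^2$ is complete, and its curvature on $P$ is
\[-e^{-2\psi}\big(f'\tr_P\nabla^2\tau+f''|\nabla_P\tau|^2+f'^2|\nabla_{P^\perp}\tau|^2\big)\leq0.\]
Points $x,y\in\Sigma$ can be joined in $\{\tau\leq\lambda^2\}$ by a path of Euclidean length $C|x-y|$. So a large $C_0$, independent of $K'$, gives the first inequality. As $K'\to\infty$, $\psi$ tends to infinity uniformly on a fixed neighbourhood of $\cB$. This gives the second.\epf

For a real function $\phi$ write $\|v\|_\phi=\sum_{|\alpha|\leq2}\|e^{-\phi/h}\partial^\alpha v\|_{L^2(\Omega)}$. We extend functions from $H^2(\Omega)$ by a higher order reflection, cut off at distance $h$ from $\Omega$. For Lipschitz $\phi$ this costs a factor $Ch^{-2}$ in the weighted norm.

\begin{proposition}\label{sources}
Given $\cB$ and $M_0$, there are $C,N,h_0$ such that the following holds for $h\leq h_0$ and $\ve\leq e^{-C/h}$. If $\phi$ is $M_0$-Lipschitz on $\R^n$, and $v_j\in H^2(\Omega)$ satisfy $L_jv_j=0$ in $\Omega\setminus\cB$, then
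\[|k(v_1,v_2)|\leq h^{-N}(1+\cM)\|v_1\|_\phi\|v_2\|_{-\phi}.\]
\end{proposition}
\pf
The form $\beta_0$ clearly satisfies this bound, so it suffices to estimate $\beta=\beta_0-k$. By (\ref{green}), $\beta$ vanishes on pairs which solve the equations in $\Omega$. Apply Proposition \ref{forms}(a) with the distance of Lemma \ref{metric}. If both $B_a$ and $B_b$ meet $\Sigma$, then $e^{2r(a,b)/h}\|k\|_{a,b}\leq C\cM$. Otherwise $\|k\|_{a,b}\leq C\ve h^{-4}$ by (\ref{cross}). Hence $\cN\leq h^{-N}(1+\cM)$.

For the extended functions write $L_jv_j=f_j+e_j$, with $f_j$ supported in $\cB$ and $e_j=0$ in $\Omega$. Choose $z_j\in H^2(U)$ with $L_jz_j=e_j$. Since $\beta(z_1,z_2)=0$,
\[\beta(v_1,v_2)=\cR_1(f_1,v_2)+\cR_2(v_1,f_2)+\cR_1(e_1,v_2-z_2)+\cR_2(v_1-z_1,e_2).\]
If $x\in\cB$ or $y\in\cB$, then
\begin{equation}\label{lip}
\phi(x)-\phi(y)\leq\tfrac12r(x,y).
\end{equation}
So the first two terms satisfy the desired bound.

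For the third term, observe that $\cR_1(e,z)=0$ if $e=0$ in $\Omega$ and $L_2z=0$ in $U$. Indeed, $\cR_1(e,z)=\beta(z',z)=0$ for any solution of $L_1z'=e$. For each $a$, let $z^a$ be the solution of $L_2z^a=f_2$ given by Proposition \ref{solve}(b). Since $L_2(v_2-z_2)=f_2$, we have $\cR_1(e_1,v_2-z_2)=\sum_a\cR_1(\chi_ae_1,z^a)$. This is at most
\[h^{-N}\cN\sum_a\|\chi_ae_1\|\,\|e^{-r(a,\cdot)/2h}f_2\|,\]
and (\ref{lip}) applies again. The fourth term is symmetric.\epf

Next we construct the solutions. Let $\varrho$ be smaller than the radius in the uniform interior ball condition. For $p\in\partial\Omega$ put
\[z_p=p-\varrho\nu(p),\qquad F_p(x)=\frac{\varrho^2(x-z_p)}{\max(|x-z_p|,0.8\varrho)^2}.\]

\begin{lemma}\label{peak}
Let $\phi=\omega\cdot F_p$, with $\omega$ in a compact subset of $\R^n\setminus0$, and let $L=L_1$ or $L_2$. Let $u$ be supported in $B(p,2nh)$ with $\|u\|_{H^2_h}\leq1$. Then for small $h$ there is $v\in H^2(\Omega)$ such that
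\begin{itemize}
\item $Lv=0$ outside $\bar B(z_p,0.9\varrho)$;
\item the trace of $v-u$ is supported within distance $h$ of $\{x\in\partial\Omega:\partial_\nu\phi\geq0\}$;
\item $\|v\|_\phi\leq h^{-N}e^{-\phi(p)/h}$.
\end{itemize}
This holds uniformly in $p$ and $\omega$.
\end{lemma}
\pf
On $\Omega'=\Omega\setminus\bar B(z_p,0.8\varrho)$ we have the Carleman estimate
\[\|e^{\phi/h}z\|\leq C\|e^{\phi/h}L^tz\|+C\|e^{\phi/h}\partial_\nu z\|_{L^2(\partial\Omega'\cap\{\partial_\nu\phi\geq0\})},\qquad z\in H^2\cap H^1_0(\Omega'),\]
of \cite{BU,DKSU}. We recall the proof in order to see the uniformity. After a Kelvin transform we may take $\phi=x_1$, and $L^t$ becomes the Laplacian up to a smooth factor and bounded lower order terms. With $\Phi=x_1/h+Kx_1^2/2$ and $\tilde z=e^\Phi z$, integration by parts gives
\[\|e^\Phi\Delta z\|^2\geq\|(\Delta+\Phi'^2)\tilde z\|^2+4K\|\Phi'\tilde z\|^2-2\int\partial_\nu\Phi\,|\partial_\nu\tilde z|^2dS.\]
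For small $h$ the first two terms dominate $cK(h^{-2}\|\tilde z\|^2+\|\nabla\tilde z\|^2)$. A large fixed $K$ absorbs the lower order terms.

Now solve $Lv'=-Lu$ by Lemma \ref{dual}, with $\chi=1$ on $\{\partial_\nu\phi\geq0\}$ and supported within distance $h$ of this set. Let $v$ be $u+v'$ times a cutoff which vanishes near $\bar B(z_p,0.8\varrho)$ and equals $1$ outside $B(z_p,0.9\varrho)$.\epf

\section{Decay of the DN Map Away From the Diagonal}
\subsection{Choice of the Weights}
\begin{lemma}\label{weights}
There are two radii $\varrho_0,\varrho_1$, depending only on $\Omega$, with the following property. Let $x_0,y_0\in\partial\Omega$ and $r_0=|x_0-y_0|>0$. There are weights $\phi_j=\omega_j\cdot F_{p_j}$, formed with one of these radii and with $1\leq|\omega_j|\leq C$, such that $\Phi(x,y)=\phi_1(x)+\phi_2(y)-|x-y|$ satisfies
\[\Phi\leq\Phi(x_0,y_0)-2r_0\]
on the diagonal of $\Omega\times\Omega$ and on the set
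\[\mathcal U=(\Sigma_1\times\Sigma_2)\cup(\{x_0\}\times\Sigma_2)\cup(\Sigma_1\times\{y_0\}),\qquad\Sigma_j=\{x\in\partial\Omega:\partial_\nu\phi_j\geq0\}.\]
Moreover, either $p_1=p_2$ or $|p_1-p_2|\geq100\varrho$.
\end{lemma}
\pf
On $\partial\Omega$ we have $|x-z_p|\geq\varrho$ and
\begin{equation}\label{chord}
|F_p(x)-F_p(y)|=\frac{\varrho^2|x-y|}{|x-z_p||y-z_p|}.
\end{equation}
Also $\partial_\nu F_p$ is a negative multiple of
\[\tilde F_p=\frac{\nu\cdot(x-z_p)}\varrho F_p-\frac\varrho2\nu.\]
On the patch $\partial\Omega\cap B(z_p,10\varrho)$, the function $\nu\cdot(x-z_p)/\varrho$ is $C$-Lipschitz and equals $1$ at $p$. So $\tilde F_p-F_p$ is $C\varrho$-Lipschitz there, and it equals $-\varrho\nu(p)/2$ at $p$. We take $\varrho_0$ so small that $C\varrho_0\leq1/200$, and put $\varrho_1=10^{-4}\varrho_0$.

\emph{Case 1: $r_0\leq\varrho_0/100$.} Take $\varrho=\varrho_0$, $F=F_{x_0}$ and $z=z_{x_0}$. Let $\omega$ be the unit vector in the direction $F(x_0)-F(y_0)$, and put $\phi_1=-\phi_2=10\,\omega\cdot F$. By (\ref{chord}), $\Phi(x_0,y_0)\geq8r_0$. On the diagonal $\Phi=0$, and $\Phi(x,y)\leq0$ if one of the boundary points $x,y$ lies outside the patch.

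Let $\sigma=\omega\cdot\tilde F$, so that $\Sigma_1=\{\sigma\leq0\}$ and $\Sigma_2=\{\sigma\geq0\}$. Using $\nu(x_0)\cdot(y_0-x_0)=O(r_0^2)$, we compute
\[\sigma(x_0)=\frac\varrho2\,\omega\cdot\nu(x_0)=\frac{\varrho r_0}{2|y_0-z|}(1+O(\varrho))\in[0.45r_0,0.55r_0]\]
if $\varrho_0$ is small. Then $\sigma(y_0)\geq-0.6r_0$, so $\sigma(x)-\sigma(y)\leq0.6r_0$ on $\mathcal U$. If both points lie in the patch, it follows that $\Phi(x,y)\leq6r_0+|x-y|/20-|x-y|\leq6r_0$.

\emph{Case 2: $r_0>\varrho_0/100$.} Take $\varrho=\varrho_1$ and
\[\phi_1=\frac{10r_0}\varrho\,\nu(x_0)\cdot F_{x_0},\qquad\phi_2=\frac{10r_0}\varrho\,\nu(y_0)\cdot F_{y_0}.\]
Then $\Phi(x_0,y_0)=19r_0$. We have $\phi_j\leq12.5r_0$ everywhere, and $\phi_j\leq r_0$ at distance at least $10\varrho$ from its centre. So $\Phi\leq13.5r_0$ on the diagonal. On the patch, $\nu(p)\cdot\tilde F_p\leq0$ implies $\nu(p)\cdot F_p\leq0.6\varrho$. Hence $\phi_j\leq6r_0$ on $\Sigma_j$, and $\Phi\leq16r_0$ on $\mathcal U$.\epf

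\subsection{Proof of Theorem \ref{partial}}
We may assume $\cM\geq1$. Let the maximum be attained at $(a_0,b_0)$. Choose $x_0\in B_{a_0}\cap\partial\Omega$ and $y_0\in B_{b_0}\cap\partial\Omega$ with $r_0=|x_0-y_0|>0$. There are $u_1,u_2$, supported in these balls and of $H_h^2$ norm $1$, with
\[|k(u_1,u_2)|\geq c\cM e^{-r_0/h}.\]
Take the weights of Lemma \ref{weights}, and let $v_j$ be constructed from $u_j$ and $\phi_j$ as in Lemma \ref{peak}. That construction uses the position of $\supp u$ only to evaluate the weight there, so it also applies in Case 1, where $p_2=x_0\neq y_0$. We obtain
\[\|v_1\|_{\phi_1}\leq h^{-N}e^{-\phi_1(x_0)/h},\qquad\|v_2\|_{\phi_2}\leq h^{-N}e^{-\phi_2(y_0)/h}.\]

The weights are uniformly Lipschitz. By compactness, the sources of $v_1$ and $v_2$ lie in one of finitely many fixed sets $\cB$, made of balls of radius $0.95\varrho$. So Proposition \ref{sources} applies with uniform constants and $\phi=\phi_1$. By the bound for $\Phi$ on the diagonal,
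\[|k(v_1,v_2)|\leq h^{-N}\cM e^{-3r_0/h}.\]
Next write
\[k(v_1,v_2)-k(u_1,u_2)=k(v_1-u_1,v_2-u_2)+k(u_1,v_2-u_2)+k(v_1-u_1,u_2)\]
and split the right side into blocks. Only blocks within distance $Ch$ of $\mathcal U$ contribute. By the definition of $\cM$, each of them is at most
\[h^{-N}\cM e^{(\Phi(a,b)-\phi_1(x_0)-\phi_2(y_0))/h}\leq h^{-N}\cM e^{-3r_0/h}.\]
There are $O(h^{-2n})$ blocks. Hence $\cM e^{-r_0/h}\leq h^{-N}\cM e^{-3r_0/h}$, that is, $e^{2r_0/h}\leq h^{-N}$. By the first assertion of Lemma \ref{bdry},
\[\cM\leq Ce^{r_0/h}\|k\|_{a_0,b_0}\leq h^{-N}.\]
This proves Theorem \ref{partial}, and with it Theorems \ref{scalar} and \ref{matrix}.\epf

\section{Optimality of the Exponent}
We prove Theorem \ref{sharp} with a real valued variant of Mandache's complex example \cite{M}. Suppose $B(0,3\varrho)\subset\Omega$, and let $\theta$ be the polar angle in the $(x_1,x_2)$ plane. Let $0\neq\eta\in C_c^\infty(B(0,\varrho))$ be real, independent of $\theta$, and zero near $x_1=x_2=0$. For a large integer $\lambda$ and $l=1,2$ consider either of the families
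\[(W_l,q_l)=\big(0,\,(-1)^l\eta\cos\lambda\theta\big),\qquad(W_l,q_l)=\big((-1)^l\lambda^{-1}\eta\cos(\lambda\theta)e_3,\,0\big).\]
If $\eta$ is small, these pairs are admissible and the operators are uniformly coercive on $H_0^1(\Omega)$. Let $f$ be $q_1-q_2$ for the first family and $d(W_1-W_2)$ for the second. Then
\[\|f\|_{H^{-1}}\geq\|f\|_{L^2}^2/\|f\|_{H^1}\geq c/\lambda.\]

Let $\Lambda_1,\Lambda_2$ be the DN maps on the ball $B=B(0,2\varrho)$, and let $\Lambda_0$ be that of the Laplacian. Let $P$ project onto the angular modes $e^{ij\theta}$ with $|j|<\lambda/2$. Each $\Lambda_l$ commutes with rotation by $2\pi/\lambda$, so $P\Lambda_lP$ preserves each mode. Rotation by $\pi/\lambda$ exchanges $\Lambda_1$ and $\Lambda_2$. Therefore $P(\Lambda_1-\Lambda_2)P=0$.

Data in the range of $1-P$ contain only spherical harmonics of degree at least $\lambda/2$. For such data of unit $H^{1/2}$ norm, the harmonic extension is $O(2^{-\lambda/2})$ in $H^1(B(0,\varrho))$. So $(\Lambda_l-\Lambda_0)(1-P)$ and its adjoint are $O(2^{-\lambda/2})$ from $H^{1/2}$ to $H^{-1/2}$. The same then holds for $\Lambda_1-\Lambda_2$.

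For solutions $u,v$ in $\Omega$, Green's formula in $\Omega\setminus B$ gives $k(u,v)=\int_{\partial B}v(\Lambda_1-\Lambda_2)u$. The $H^1(B)$ norms of $u,v$ are bounded by the $H^{-1/2}(\partial\Omega)$ norms of their traces. Thus (\ref{data}) holds with $\Gamma=\partial\Omega$ and $\ve=C2^{-\lambda/2}$, while $\|f\|_{H^{-1}}\geq c|\log\ve|^{-1}$.\epf

\begin{thebibliography}{99}
\bibitem{A} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. 27 (1988).
\bibitem{BU} A. Bukhgeim, G. Uhlmann, Recovering a potential from partial Cauchy data, Comm. PDE 27 (2002).
\bibitem{CDR} P. Caro, D. Dos Santos Ferreira, A. Ruiz, Stability estimates for the Calder\'on problem with partial data, J. Differential Equations 260 (2016).
\bibitem{CP} P. Caro, V. Pohjola, Stability estimates for an inverse problem for the magnetic Schr\"odinger operator, arXiv:1307.1344.
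\bibitem{CFKU} C. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, J. Sj\"ostrand, G. Uhlmann, Determining a magnetic Schr\"odinger operator from partial Cauchy data, Comm. Math. Phys. 271 (2007).
\bibitem{DKSU2} D. Dos Santos Ferreira, C. Kenig, J. Sj\"ostrand, G. Uhlmann, On the linearized local Calder\'on problem, Math. Res. Lett. 16 (2009).
\bibitem{E} G. Eskin, Global uniqueness in the inverse scattering problem for the Schr\"odinger operator with external Yang--Mills potentials, Comm. Math. Phys. 222 (2001).
\bibitem{FK} A. Feizmohammadi, K. Krupchyk, Complex geometric optics and the local Calder\'on problem, arXiv:2612.48908.
\bibitem{HW} H. Heck, J.-N. Wang, Stability estimates for the inverse boundary value problem by partial Cauchy data, Inverse Problems 22 (2006).
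\bibitem{H} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965).
\bibitem{KSU} C. Kenig, J. Sj\"ostrand, G. Uhlmann, The Calder\'on problem with partial data, Ann. of Math. 165 (2007).
\bibitem{M} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001).
\bibitem{O1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, Determination of a metric and a unitary connection from one boundary patch, preprint (2026), github.com/openai/math.
\bibitem{P} L. Potenciano-Machado, Optimal stability estimates for a magnetic Schr\"odinger operator with local data, arXiv:1610.04399.
\bibitem{PRT} L. Potenciano-Machado, A. Ruiz, L. Tzou, Stability estimates for the magnetic Schr\"odinger operator with partial measurements, arXiv:2009.12866.
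\bibitem{Sun} Z. Sun, An inverse boundary value problem for Schr\"odinger operators with vector potentials, Trans. Amer. Math. Soc. 338 (1993).
\bibitem{SU} J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987).
\bibitem{T} L. Tzou, Stability estimates for coefficients of magnetic Schr\"odinger equation from full and partial boundary measurements, Comm. PDE 33 (2008); arXiv:math/0602147.
\end{thebibliography}

\end{document}
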